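\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{slem}{Lemma}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ind}[thm]{}
\newtheorem{sind}[slem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bC}{\mathbf C}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cond}{\textup{($\star$)}}

\begin{document}

\title[Links of rational singularities]
{Hyperbolic Groups and\\ Links of Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar has asked which groups are fundamental groups of links of rational singularities. The condition $b_1=0$ is necessary, and $b_1=b_2=0$ is sufficient. We show that $b_1=0$ is not sufficient, and we solve the problem for three classes of hyperbolic groups. A torsion-free cubulated hyperbolic group, or the group of a closed real hyperbolic manifold, occurs if and only if $b_1=b_2=0$. A torsion-free cocompact lattice in $\mathrm{PU}(2,1)$ occurs if and only if it is the group of a fake projective plane. In particular, a generic presentation defines a group that occurs if and only if it has as many relators as generators. The same criteria hold for isolated Cohen--Macaulay singularities of dimension at least four, in contrast with dimension three, where $b_1=0$ suffices. The proofs rest on a free splitting theorem for fundamental groups of normal crossing varieties.
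\end{abstract}

\keywords{rational singularity, link, fundamental group, hyperbolic group}
\subjclass[2020]{14B05, 32S50, 20F67}
\maketitle

\section*{Introduction}

Throughout, varieties are complex, and a \emph{singularity} is a normal germ $(X,0)$ of dimension at least~$2$ that is smooth away from~$0$. Betti numbers are taken over~$\Q$.

The \emph{link group} of a singularity is the fundamental group of its link, or equivalently of $X\setminus\{0\}$ for a small contractible representative~$X$. A finitely presented group $G$ is \emph{$\Q$-perfect} if $b_1(G)=0$, and \emph{$\Q$-superperfect} if $b_1(G)=b_2(G)=0$. We will work with the following class of singularities.

\begin{defn}
A singularity $(X,0)$ satisfies \cond\ if for one (hence any) resolution $\pi\colon Y\to X$,
$$
R^1\pi_*\sO_Y=R^2\pi_*\sO_Y=0.
$$
\end{defn}

Rational singularities satisfy \cond, and so do Cohen--Macaulay singularities of dimension at least~$4$ (see~\ref{sing}).

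\emph{Our subject is Koll\'ar's problem of determining the link groups of rational singularities}; see the questions at the end of \cite{K1}, and \cite[\S4]{K2}.

Kapovich and Koll\'ar proved that every finitely presented group is a link group, and that every $\Q$-superperfect group comes from a rational singularity \cite{KK}. Koll\'ar later produced such singularities, isolated, in each dimension $\ge4$ \cite[Thm.\,22]{K2}.%
\footnote{The converse proved in \cite{KK} concerns the dual complex of a resolution. The fundamental group of that complex is in general a proper quotient of the link group.}
He also showed that the link groups of three-dimensional Cohen--Macaulay singularities are exactly the $\Q$-perfect groups \cite[Thm.\,48]{K1}. So the link groups of rational singularities lie between the $\Q$-superperfect and the $\Q$-perfect groups. To our knowledge, no $\Q$-perfect group has so far been excluded.

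The main results are Theorems~\ref{main} and~\ref{main2}. The first says that \emph{a torsion-free hyperbolic group which is cubulated, or is the group of a closed real hyperbolic manifold, is the link group of a rational singularity if and only if it is $\Q$-superperfect.} Torsion is allowed too if the group is one-ended and not virtually a surface group. The second says that \emph{a torsion-free cocompact lattice in $\mathrm{PU}(2,1)$ is such a link group if and only if it uniformizes a fake projective plane.} These last groups have $b_2=1$. Both theorems hold as well for Cohen--Macaulay singularities of dimension at least~$4$, so Koll\'ar's characterization of Cohen--Macaulay link groups holds in dimension three and in no higher dimension.

Theorem~\ref{main} applies to generic presentations. With probability tending to~$1$, a group given by $m\ge2$ generators and $k$ long random relators is the link group of a rational singularity if and only if $k=m$, although it is $\Q$-perfect for all $k\ge m$ (see~\ref{random}).

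For a \emph{smooth} projective variety, homomorphisms from the fundamental group to the groups above are well understood. Apart from holomorphic rigidity, they have virtually cyclic image or come from maps to curves. This is due to Siu, Sampson and Carlson--Toledo for lattices \cite{Si,Sa,CT}. For groups acting on trees and cube complexes it is due to Gromov--Schoen, Delzant--Gromov, Py and Delzant--Py \cite{GS,DG,Py,DP}; the passage from hyperplanes to trees in~\ref{tree} is modeled on \cite{Py}. For restrictions in the case of normal varieties see \cite{ADH}. The exceptional divisor of a resolution, however, can have any finitely presented fundamental group, and the fibrations of its components need not fit together. The new step, Theorem~\ref{split}, shows that they can be made to fit along each connected ``cluster'' of strata, and that the resulting curve splits off a free factor.

Background material is collected in \S1, and the splitting theorem is proved in \S2. Its hypotheses are checked in \S3, and the main theorems follow in \S4. In \S5 we treat small cancellation groups, deduce an obstruction to smoothability, and give a virtually abelian example.

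\medskip
\centerline{*\quad *\quad *}
\smallskip

We do not obtain a description valid for all finitely presented groups. Theorem~\ref{main2} suggests that such a description would have to involve Hodge theory: among the groups of compact two-ball quotients with $b_1=0$, the deciding invariant is the geometric genus.

Two narrower questions also remain. \emph{Is every link group of a four-dimensional Cohen--Macaulay singularity that of a rational singularity?} Our arguments use only \cond, and so cannot tell the two classes apart. \emph{Does Theorem~\textup{\ref{main}} hold for all torsion-free hyperbolic groups of cohomological dimension two?} This would cover random groups at every density below~$1/2$.

\section{Preliminaries.}

We recall what is needed about hyperbolic groups and resolutions, and then relate the link group to the exceptional divisor. The trivial group counts as cyclic. A \emph{surface group} is the fundamental group of a compact Riemann surface of genus at least~$2$.

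\begin{ind}
Let $\Gamma$ be a torsion-free hyperbolic group. It has a finite classifying space, and the following properties (see \cite{Gr}, \cite[Chap.\,III.$\Gamma$]{BH}).
\end{ind}

\begin{sind}\label{csa}
Each $\gamma\ne1$ lies in a unique maximal cyclic subgroup. This subgroup is the centralizer of~$\gamma$, and it is malnormal. Abelian subgroups and virtually cyclic subgroups are cyclic. A noncyclic subgroup has trivial centralizer.
\end{sind}

\begin{sind}\label{pingpong}
A noncyclic subgroup contains a free group of rank~$3$ which is quasiconvex in~$\Gamma$.
\end{sind}

\begin{sind}\label{height}
If $\Lambda\subset\Gamma$ is quasiconvex, then an element $\gamma\ne1$ fixes only finitely many points of $\Gamma/\Lambda$. (Quasiconvex subgroups have finite height \cite{GMRS}.)
\end{sind}

\begin{defn}
A group \emph{has a virtual surface factor} if some subgroup of finite index has a free factor which is a surface group.
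\end{defn}

\begin{slem}\label{factor}
Let $G$ be a hyperbolic group having a virtual surface factor. If $G$ is one-ended then it is virtually a surface group. If $G$ is torsion-free then $b_1(G)>0$.
\end{slem}

\begin{proof}
Let $N=\Lambda*\Lambda'$ have finite index in~$G$, with $\Lambda$ a surface group. If $G$ is one-ended then so is~$N$, and $\Lambda'=1$.

Suppose $G$ torsion-free. By the theorems of Grushko and Stallings, $G$ is a free product of one-ended groups and a free group. So $\Lambda$ lies in a one-ended free factor $G_1$ of~$G$. The one-ended group $N\cap G_1$ lies in a conjugate of $\Lambda$ or of~$\Lambda'$. As it contains~$\Lambda$, it equals~$\Lambda$. Thus $\Lambda$ has finite index in the torsion-free hyperbolic group~$G_1$. Therefore $\chi(G_1)<0$ and $b_i(G_1)=0$ for $i>2$. It follows that $b_1(G)\ge b_1(G_1)>0$.
\end{proof}

\begin{ind}\label{cube}
A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. By Agol's theorem \cite[Thm.\,1.1]{Ag}, a cubulated hyperbolic group has a normal subgroup $\Gamma$ of finite index which is the fundamental group of a compact special cube complex~$K$. We call such a~$\Gamma$ a \emph{special hyperbolic group}. It is torsion-free. We use the following facts from \cite{HW}, after passing to a finite cover of $K$ if necessary. The hyperplanes of $K$ are embedded and two-sided, and every quasiconvex subgroup of $\Gamma$ is a retract of a subgroup of finite index. Finite-index subgroups of~$\Gamma$ are again special hyperbolic.
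\end{ind}

\begin{ind}\label{snc}
An \emph{snc variety} is a connected projective variety $E=\bigcup_{i\in I}E_i$ with smooth components crossing normally. A \emph{stratum} is a connected component of a nonempty intersection of some of the~$E_i$. It is smooth and projective.

The mixed Hodge structure on $H^j(E)$ has types $(p,q)$ with $p,q\ge0$ and $p+q\le j$. One has $\Gr_F^0H^j(E,\C)=H^j(E,\sO_E)$, and the kernel of $H^j(E)\to\bigoplus_iH^j(E_i)$ is $W_{j-1}$ (see \cite{PS}).
\end{ind}

\begin{ind}\label{sing}
Let $(X,0)$ be a singularity of dimension~$n$, with $X$ small, Stein and contractible. A \emph{good resolution} is a projective morphism $\pi\colon Y\to X$, an isomorphism over $X\setminus\{0\}$, such that $Y$ is smooth and $E:=\pi^{-1}(0)_{\mathrm{red}}$ is an snc divisor. Then $E\subset Y$ is a homotopy equivalence. So the link group $\pi_1(Y\setminus E)$ maps onto $\pi_1(E)$, with kernel normally generated by the meridians of the~$E_i$.

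For $1\le j\le n-2$, $R^j\pi_*\sO_Y$ is isomorphic to the local cohomology $H^{j+1}_{\{0\}}(\sO_X)$. Hence singularities of depth at least~$4$ satisfy \cond.
\end{ind}

\begin{sind}\label{steen}
The maps $H^j(Y,\sO_Y)\to H^j(E,\sO_E)$ are surjective. Indeed, the surjection $H^j(Y,\C)=H^j(E,\C)\to H^j(E,\sO_E)$ factors through them. (This is Steenbrink's argument \cite{St}.)
\end{sind}

The next lemma is a noncommutative variant of Mumford's observation \cite{Mu} that meridians are torsion in homology.

\begin{lem}\label{meridian}
In the situation of\/ \textup{\ref{sing}}, any homomorphism $\rho$ from $\pi_1(Y\setminus E)$ to a torsion-free hyperbolic group $\Gamma$ kills all the meridians.
\end{lem}

\begin{proof}
Let $B$ be the union of those $E_i$ whose meridians are not killed, so that $\rho$ factors through $\pi_1(Y\setminus B)$. Suppose $B\ne\emptyset$, and let $A$ be a connected component of~$B$.

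The group $\Gamma$ acts by conjugation on the set of its maximal cyclic subgroups. Via~$\rho$ this gives a locally constant sheaf of sets $\mathcal M$ on $Y\setminus B$. Let $j\colon Y\setminus B\hookrightarrow Y$ be the inclusion. If $U$ is a small coordinate polydisc centered at a point of~$A$, then $\rho(\pi_1(U\setminus B))$ is abelian and nontrivial. By~\ref{csa} it normalizes exactly one maximal cyclic subgroup. So each stalk of $j_*\mathcal M$ along $A$ is a single point. The resulting section over~$A$ extends to a connected open neighborhood $V$ of~$A$ with $V\cap B=A$. Thus $\rho(\pi_1(V\setminus A))$ normalizes a maximal cyclic subgroup, and hence lies in it.

We obtain a class in $H^1(V\setminus A,\Z)$ taking a value $a_i\ne0$ on the meridian of each $E_i\subset A$. By the Gysin sequence, the divisor $D:=\sum_{E_i\subset A}a_iE_i$ has class zero in $H^2(V,\Z)$. So $D$ has degree zero on every curve in~$A$.

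Cut $Y$ by $n-2$ general very ample divisors to get a smooth surface~$S$. The curves $E_i\cap S$ are nonempty and have no common components. They are contracted by the proper birational map $S\to\pi(S)$, so their intersection matrix is negative definite \cite{Mu}. This contradicts $(D|_S)^2=0$.
\end{proof}

\begin{lem}\label{hodge}
Let $(X,0)$ satisfy \cond, with link group~$G$. Let $N\subset G$ be normal of finite index, and set $H:=G/N$. Let $X'\to X$ be the finite cover, with $X'$ normal, that has link group~$N$. Let $E$ be the exceptional divisor of an $H$-equivariant good resolution $Y'\to X'$. Then:

\textup{(i)} $H^j(E,\sO_E)^H=0$ for $j=1,2$.

\textup{(ii)} $H^1(E,\C)^H=0$. The Hodge structure $H^2(E,\C)^H$ is of type $(1,1)$, and it restricts injectively to $\bigoplus_iH^2(E_i,\C)$.

\textup{(iii)} If the meridians are trivial in~$N$, then $\pi_1(E)=N$ and $b_1(G)=0$. Moreover the natural map $H^2(N,\C)\to H^2(E,\C)$ embeds $H^2(G,\C)$ in $H^2(E,\C)^H$.
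\end{lem}

\begin{proof}
The quotient $Y'/H$ is proper and birational over $X=X'/H$. It has quotient singularities, which are rational. So \cond\ gives
$$
H^j(Y',\sO_{Y'})^H=H^j(Y'/H,\sO_{Y'/H})=0\qquad(j=1,2),
$$
and (i) follows from~\ref{steen}.

By (i), the rational mixed Hodge structures $H^j(E)^H$ $(j=1,2)$ have no type $(0,q)$. By symmetry they have no type $(p,0)$ either. This and~\ref{snc} give~(ii).

In (iii), $\pi_1(E)=N$ by~\ref{sing}. The natural map $H^j(N,\C)\to H^j(E,\C)$ is $H$-equivariant, bijective for $j=1$ and injective for $j=2$. It remains to note that $H^j(G,\C)=H^j(N,\C)^H$.
\end{proof}

\section{Clusters and free splittings.}

In this section $E$ is an snc variety whose fundamental group $\Gamma$ is torsion-free hyperbolic. The main result, Theorem~\ref{split}, produces a surface factor of $\Gamma$ from compatible fibrations on certain strata.

\begin{ind}
A \emph{torsor} is a principal bundle for the discrete group~$\Gamma$. A torsor on a connected space is \emph{large} if its monodromy group is not cyclic.
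\end{ind}

\begin{slem}\label{rigid}
Let $f\colon Z'\to Z$ be a surjective morphism of connected smooth projective varieties.

\textup{(i)} A large torsor on $Z$ has no nontrivial automorphism.

\textup{(ii)} A torsor $P_1$ on $Z$ is large if and only if $f^*P_1$ is.

\textup{(iii)} If $P_1,P_2$ are large torsors on $Z$ with $f^*P_1\cong f^*P_2$, then $P_1\cong P_2$.
\end{slem}

\begin{proof}
The automorphism group of a torsor is the centralizer of its monodromy group, and $f_*\pi_1(Z')$ has finite index in $\pi_1(Z)$. So (i) and (ii) follow from~\ref{csa}.

For (iii), let $\pi_1(Z)$ act on the set of isomorphisms between the fibers of $P_1$ and $P_2$ over a base point. By hypothesis some element $\theta$ is fixed by a subgroup of finite index, which we may take to be normal. That subgroup then fixes the whole orbit of~$\theta$. But it has at most one fixed point, by (i) and (ii) applied to the corresponding finite cover of~$Z$. So $\theta$ is fixed by $\pi_1(Z)$.
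\end{proof}

\begin{defn}\label{cluster}
Let $P$ be the universal cover of~$E$, regarded as a torsor. A stratum $Z$ is \emph{large} if $P|_Z$ is large, and \emph{small} otherwise. A stratum that contains a large one is large. A \emph{cluster} is a class of large strata under the equivalence relation generated by inclusion.

A cluster $\fc$ is \emph{fibered} if for each $Z\in\fc$ we are given a surjective morphism $p_Z\colon Z\to C_Z$ onto a smooth projective curve, with connected fibers, and a torsor $P_Z$ on $C_Z$ with $P|_Z\cong p_Z^*P_Z$.
\end{defn}

\begin{sind}\label{phi}
Let $Z\subset Z'$ belong to a fibered cluster. The restriction $p_{Z'}|_Z$ is surjective, since otherwise $P|_Z$ would be trivial. A general fiber of $p_Z$ is smooth and connected, and $P$ is trivial on it. By~\ref{rigid}(ii), $p_{Z'}$ must contract that fiber. Hence there is a unique finite morphism
$$
\varphi=\varphi_{Z,Z'}\colon C_Z\to C_{Z'}\qquad\text{with}\qquad p_{Z'}|_Z=\varphi\circ p_Z.
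$$
By~\ref{rigid}(iii), $\varphi^*P_{Z'}\cong P_Z$.
\end{sind}

\begin{sind}\label{tame}
On $\bC:=\coprod_{Z\in\fc}C_Z$, let $\sim$ be the equivalence relation generated by $x\sim\varphi_{Z,Z'}(x)$. Since the maps $\varphi$ are surjective, every class meets every~$C_Z$. We say that the fibered cluster $\fc$ is \emph{tame} if uncountably many classes are finite.
\end{sind}

\begin{thm}\label{split}
If $E$ has a tame fibered cluster~$\fc$, then some free factor of\/ $\Gamma$ is a surface group.
\end{thm}

\begin{proof}
We first map all the curves $C_Z$ to a single curve, to which the torsors descend.

\begin{slem}\label{function}
There are nonconstant morphisms $h_Z\colon C_Z\to\PP^1$ $(Z\in\fc)$ such that $h_{Z'}\circ\varphi_{Z,Z'}=h_Z$ whenever $Z\subset Z'$.
\end{slem}

\begin{proof}
The maps $\varphi$ are finite and flat, and so are all the projections from their iterated fiber products. Hence the graph $R\subset\bC\times\bC$ of~$\sim$ is a countable union of irreducible curves, each finite over both factors.

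Suppose there were infinitely many of these curves. Then infinitely many would lie in one product $C_Z\times C_{Z'}$. Any two meet in a finite set, so all but countably many points of $C_Z$ would have an infinite class. As every class meets~$C_Z$, this contradicts tameness. Thus $R$ is a projective curve.

Choose a rational function $g$ on $\bC$ that is nonconstant on each component. There is a monic polynomial in~$t$ over the function field of each component whose value at a general point $x$ is
$$
\prod_{y\sim x}\bigl(t-g(y)\bigr),
$$
namely the characteristic polynomial of $g\circ\mathrm{pr}_2$ relative to $\mathrm{pr}_1\colon R\to\bC$. These polynomials correspond under the maps~$\varphi$. Since $g(x)$ is a root, some coefficient is nonconstant on one~$C_Z$, and hence on all of them. Take this coefficient for~$h_Z$.
\end{proof}

\begin{slem}\label{descent}
There exist a connected smooth projective curve~$Q$, a large torsor $P_Q$ on~$Q$, and surjective morphisms $q_Z\colon Z\to Q$ with isomorphisms $\theta_Z\colon P|_Z\to q_Z^*P_Q$ $(Z\in\fc)$, such that $q_{Z'}|_Z=q_Z$ and $\theta_{Z'}|_Z=\theta_Z$ whenever $Z\subset Z'$.
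\end{slem}

\begin{proof}
Choose a connected smooth Galois cover $\widehat C\to\PP^1$, with group~$W$, that factors through every~$h_Z$. Let $M_Z$ be the set of $\PP^1$-morphisms $\widehat C\to C_Z$; the group $W$ acts transitively on it. Fix $Z_0\in\fc$ and $a_0\in M_{Z_0}$. Set $\widehat P:=a_0^*P_{Z_0}$, a large torsor, and
$$
W_0:=\{\,w\in W\mid w^*\widehat P\cong\widehat P\,\},\qquad
M_Z^0:=\{\,a\in M_Z\mid a^*P_Z\cong\widehat P\,\}.
$$
Let $r\colon\widehat C\to Q:=\widehat C/W_0$ be the quotient map.

By~\ref{rigid}(i), each $w\in W_0$ has a unique $\Gamma$-equivariant lift to~$\widehat P$. So $W_0$ acts on~$\widehat P$. If $w$ fixes a point of~$\widehat C$, then it acts on the fiber over that point through an element of finite order in~$\Gamma$, that is, trivially. Therefore $P_Q:=\widehat P/W_0$ is a torsor on~$Q$ with $r^*P_Q\cong\widehat P$. It is large.

For $Z\subset Z'$, composition with $\varphi$ maps $M_Z$ onto~$M_{Z'}$. By~\ref{phi} the inverse image of $M_{Z'}^0$ is~$M_Z^0$. Since $a_0\in M_{Z_0}^0$, it follows that every $M_Z^0$ is nonempty.

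Let $a\in M_Z^0$. The Galois group of $a\colon\widehat C\to C_Z$ lies in~$W_0$, so $r=b_Z\circ a$ for a unique $b_Z\colon C_Z\to Q$. Any other element of $M_Z^0$ has the form $a\circ w$ with $w\in W_0$. Hence $b_Z$ does not depend on~$a$, and consequently $b_{Z'}\circ\varphi=b_Z$. Both $b_Z^*P_Q$ and $P_Z$ pull back under $a$ to~$\widehat P$, so they are isomorphic by~\ref{rigid}(iii).

Set $q_Z:=b_Z\circ p_Z$. We have shown that the isomorphisms $\theta_Z$ exist. They are unique by~\ref{rigid}(i), and therefore compatible with restriction.
\end{proof}

The maps $q_Z$ may disagree along small strata. To get around this we pull the components of $E$ apart. Let $\Delta$ be the simplex with vertex set~$I$. For a stratum~$Z$ let $\Delta_Z$ be the face spanned by those $i$ for which $Z\subset E_i$. Set
$$
S:=\bigcup_Z\Delta_Z\times Z\subset\Delta\times E,\qquad
V:=\bigcup_{Z\in\fc}\Delta_Z\times Z,\qquad
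U:=\bigcup_{Z\notin\fc}\Delta_Z\times Z.
$$
Then $S=U\cup V$ is a compact polyhedron, with $U$ and $V$ as subpolyhedra. It is the geometric realization of the usual semisimplicial resolution of~$E$, and the projection $\tau\colon S\to E$ is a homotopy equivalence.

For $t=(s,x)\in S$, let $Z(t)$ be the component of $\bigcap_{s_i\ne0}E_i$ that contains~$x$. If $t\in\Delta_Z\times Z$ then $Z\subset Z(t)$. In particular $Z(t)\in\fc$ for $t\in V$. By Lemma~\ref{descent}, the rule $q(t):=q_{Z(t)}(x)$ defines a continuous map $q\colon V\to Q$, equal to $q_Z\circ\tau$ on $\Delta_Z\times Z$ for $Z\in\fc$. Likewise the $\theta_Z$ give an isomorphism $\theta\colon\tau^*P|_V\to q^*P_Q$.

\emph{The set $q(U\cap V)$ is finite.} For let $t\in V$ lie in $\Delta_Z\times Z$ with $Z\notin\fc$. Since $Z\subset Z(t)\in\fc$, the stratum $Z$ must be small. By~\ref{rigid}(ii), $q_{Z(t)}$ is then constant on~$Z$. There are only finitely many pairs of strata, and the assertion follows.

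Let $\overline S$ be the space obtained by attaching $U$ to $Q$ along $q|_{U\cap V}$, and let $\bar q\colon S\to\overline S$ be the natural map. In $\overline S$, the curve $Q$ meets the image of $U$ in a finite set. Van Kampen's theorem therefore gives
$$
\pi_1(\overline S)=\pi_1(Q)*\Lambda
$$
for some group~$\Lambda$. Since $U\cap V$ is a neighborhood retract in~$U$, the torsors $\tau^*P|_U$ and $P_Q$ glue, via~$\theta$, to a torsor on~$\overline S$. Its pullback under $\bar q$ is $\tau^*P$, the universal cover of~$S$. Hence $\bar q_*\colon\Gamma=\pi_1(S)\to\pi_1(\overline S)$ is injective.

Choose the base point in $\Delta_{Z_0}\times Z_0$, and regard $\Gamma$ as a subgroup of $\pi_1(Q)*\Lambda$. By the Kurosh subgroup theorem, $\Gamma\cap\pi_1(Q)$ is a free factor of~$\Gamma$. It contains $q_{Z_0*}\pi_1(Z_0)$, so it has finite index in $\pi_1(Q)$. Finally $Q$ has genus at least~$2$, because it carries a large torsor and abelian subgroups of $\Gamma$ are cyclic. Thus $\Gamma\cap\pi_1(Q)$ is a surface group.
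\end{proof}

\section{Criteria for tameness.}

We keep the notation of \S2, and check the hypothesis of Theorem~\ref{split} in two situations. In the first the invariants that make the relation~$\sim$ finite are holomorphic $1$-forms. In the second they are harmonic maps.

\begin{ind}\label{gs}
We use the following theorem of Gromov and Schoen \cite{GS}; for this formulation see \cite{Py}. \emph{Let $Z$ be a compact K\"ahler manifold. Suppose that $\pi_1(Z)$ acts minimally on a simplicial tree which is neither a point nor a line, and fixes no end. Then there is a holomorphic surjection $Z\to C$ with connected fibers onto a compact Riemann surface, such that the action factors through the orbifold fundamental group of~$C$.} The latter group is an extension of $\pi_1(C)$ by a subgroup generated by elements of finite order.
\end{ind}

\begin{slem}\label{tree}
If\/ $\Gamma$ is special hyperbolic, then every cluster of $E$ is fibered.
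\end{slem}

\begin{proof}
Let $\Gamma=\pi_1(K)$ as in~\ref{cube}. The lifts of a given hyperplane of $K$ to the universal cover $\widetilde K$ are disjoint, and are dual to a tree. We get finitely many trees $T_1,\dots,T_m$ on which $\Gamma$ acts without inversion. The edge stabilizers are hyperplane stabilizers, hence quasiconvex. By~\ref{height}, an element $\gamma\ne1$ fixes only finitely many edges of each~$T_j$.

The combinatorial distance between two vertices of $\widetilde K$ is the sum of the distances between their images in the~$T_j$. An element $\gamma\ne1$ has unbounded orbits in~$\widetilde K$, so it acts hyperbolically on some~$T_j$.

Let $Z$ be a large stratum and $\Lambda\subset\Gamma$ the image of $\pi_1(Z)$. Choose $j$ so that some element of $\Lambda$ is hyperbolic on~$T_j$, and let $T\subset T_j$ be the minimal $\Lambda$-invariant subtree. Since $T$ is infinite, $\Lambda$ acts faithfully on it. If $T$ were a line, the torsion-free group $\Lambda$ would be cyclic. If $\Lambda$ fixed an end of~$T$, then translation toward that end would give a homomorphism $\Lambda\to\Z$. Each element of its kernel would fix a ray, and so be trivial; again $\Lambda$ would be cyclic.

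Thus~\ref{gs} applies, and gives $p_Z\colon Z\to C_Z$. The action on $T$ being faithful, the homomorphism $\pi_1(Z)\to\Lambda$ factors through the orbifold fundamental group of~$C_Z$. As $\Lambda$ is torsion-free, it factors through $\pi_1(C_Z)$.
\end{proof}

\begin{prop}\label{special}
Suppose $\Gamma$ is special hyperbolic. If $E$ has a large stratum, then $\Gamma$ has a virtual surface factor.
\end{prop}

\begin{proof}
For each large stratum $Z$ let $\Lambda_Z\subset\Gamma$ be the image of $\pi_1(Z)$, for some choice of base path. By~\ref{pingpong} and~\ref{cube} there are a free subgroup $F_Z\subset\Lambda_Z$ of rank~$3$, and a finite-index subgroup $\Gamma_Z\subset\Gamma$ that retracts onto~$F_Z$. Let $\Gamma'$ be a normal subgroup of finite index contained in every~$\Gamma_Z$. The composition
$$
H^1(F_Z,\C)\to H^1(\Gamma',\C)\to H^1(\Gamma'\cap\Lambda_Z,\C)\to H^1(\Gamma'\cap F_Z,\C)
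$$
is restriction to a subgroup of finite index, hence injective. So the middle arrow has rank at least~$3$.

Let $E'\to E$ be the covering with group~$\Gamma'$. It is an snc variety. Its large strata are the components of the inverse images of the large strata of~$E$, and their monodromy groups are $\Gamma$-conjugates of the groups $\Gamma'\cap\Lambda_Z$. Replacing $E$ by~$E'$, we may thus assume that $H^1(E,\C)\to H^1(Z,\C)$ has rank at least~$3$ for every large stratum~$Z$.

The image of this map is a Hodge substructure of weight~$1$, so its $(1,0)$-part has dimension at least~$2$. By strictness that part is the image of $F^1H^1(E,\C)$. Hence two general classes $\alpha,\beta\in F^1H^1(E,\C)$ restrict to linearly independent holomorphic $1$-forms on every large stratum.

Let $\fc$ be a cluster. It is fibered by~\ref{tree}. Since $H^1(E,\C)=\operatorname{Hom}(\Gamma,\C)$, for $Z\in\fc$ we have $\alpha|_Z=p_Z^*\alpha_Z$ and $\beta|_Z=p_Z^*\beta_Z$ with $\alpha_Z,\beta_Z\in H^1(C_Z,\C)$. The map $p_Z^*$ is an injective morphism of Hodge structures. So $\alpha_Z$ and $\beta_Z$ are linearly independent holomorphic forms on~$C_Z$, and they are compatible with pullback by the maps~$\varphi$. The functions $\alpha_Z/\beta_Z$ therefore define a finite map $\bC\to\PP^1$ that is constant on the classes of~$\sim$. Thus $\fc$ is tame, and Theorem~\ref{split} applies.
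\end{proof}

\begin{ind}\label{harmonic}
Let $M$ be a compact quotient of real or complex hyperbolic space by a torsion-free lattice in the identity component of the isometry group. Let $Z$ be a connected smooth projective variety, and let $Z\to M$ be a continuous map whose image on $\pi_1$ is not cyclic. We need the following results.

The map is homotopic to a unique harmonic map~$u$ \cite{ES,Ha}. This $u$ is real analytic and pluriharmonic \cite{Si,Sa}, so its restrictions to complex submanifolds are harmonic. Its generic real rank is at least~$2$. By \cite[Thms.\,7.1, 7.2]{CT}, one of the following holds.

(a) The rank is~$2$, and $u=\psi\circ p$ with $p\colon Z\to C$ a holomorphic surjection onto a compact Riemann surface and $\psi\colon C\to M$ harmonic.

(b) The rank is at least~$3$, $M$ is complex hyperbolic, and $u$ is \emph{$\pm$holomorphic}, i.e., holomorphic or antiholomorphic.

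In case (a) we may assume, by Stein factorization, that $p$ has connected fibers.
\end{ind}

\begin{prop}\label{lattice}
Suppose that $\Gamma=\pi_1(M)$ with $M$ as in\/ \textup{\ref{harmonic}}, and that $\Gamma$ has no virtual surface factor. Let $u\colon E\to M$ induce the identity of\/~$\Gamma$.

\textup{(i)} If $M$ is real hyperbolic, then every stratum of $E$ is small.

\textup{(ii)} If $M$ is complex hyperbolic, then the restriction of $u$ to each large stratum is homotopic to a $\pm$holomorphic map.
\end{prop}

\begin{proof}
For a large stratum $Z$ let $u_Z$ be the harmonic map homotopic to~$u|_Z$. If $Z\subset Z'$ then $u_{Z'}|_Z$ is harmonic and homotopic to $u|_Z$, so it equals~$u_Z$.

Suppose that all the members of some cluster $\fc$ fall under case~(a), say $u_Z=\psi_Z\circ p_Z$. Then $\fc$ is fibered, with $P_Z$ the pullback under $\psi_Z$ of the universal cover of~$M$. Moreover $\psi_{Z'}\circ\varphi_{Z,Z'}=\psi_Z$. So the $\psi_Z$ define a real analytic map $\psi\colon\bC\to M$ which is constant on the classes of~$\sim$.

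The set $\Sigma\subset\bC$ where $d\psi$ has rank less than~$2$ has measure zero. So $\psi(\Sigma)$ has two-dimensional Hausdorff measure zero, while $\psi(\bC)$ has positive measure. Thus there are uncountably many points $y\in\psi(\bC)\setminus\psi(\Sigma)$. For each of them $\psi^{-1}(y)$ is compact and discrete, and so is a nonempty finite union of finite classes. Hence $\fc$ is tame, and Theorem~\ref{split} contradicts the assumption on~$\Gamma$.

Every cluster therefore has a member falling under case~(b). This proves~(i).

For (ii), it remains to see that if $Z\subset Z'$ are large, then $u_Z$ is $\pm$holomorphic if and only if $u_{Z'}$ is. One direction is clear. For the other we may suppose that $u_{Z'}=\psi\circ p$ as in~(a). The map $p|_Z$ is surjective, hence generically a submersion. So if $u_Z=\psi\circ p|_Z$ is $\pm$holomorphic, then so is~$\psi$, and with it~$u_{Z'}$.
\end{proof}

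\section{Main Theorems.}

The first theorem says that for the groups in question, the sufficient condition of Kapovich and Koll\'ar is also necessary.

\begin{thm}\label{main}
Let $G$ be a cubulated hyperbolic group, or a cocompact lattice in the isometry group of a real hyperbolic space. Assume either that $G$ is torsion-free, or that $G$ is one-ended and not virtually a surface group. The following conditions are equivalent.

\textup{(i)} $G$ is $\Q$-superperfect.

\textup{(ii)} $G$ is the link group of a rational singularity.

\textup{(iii)} $G$ is the link group of a Cohen--Macaulay singularity of dimension at least~$4$.

\textup{(iv)} $G$ is the link group of a singularity satisfying \cond.
\end{thm}

\begin{proof}
By \cite[Thm.\,22]{K2}, every finitely presented $\Q$-superperfect group is the link group of a four-dimensional isolated rational singularity. Rational singularities are Cohen--Macaulay, so (i) implies (ii) and~(iii). Each of these implies~(iv), by~\ref{sing}.

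(iv)${}\Rightarrow{}$(i). By~\ref{cube} or Selberg's lemma, $G$ has a normal subgroup $N$ of finite index that is either special hyperbolic or the group of a real hyperbolic manifold as in~\ref{harmonic}. Let $E$ be as in Lemma~\ref{hodge}. By Lemma~\ref{meridian} the meridians are trivial in~$N$. So $\pi_1(E)=N$ and $b_1(G)=0$, and by \ref{hodge}(ii) and~(iii) the composition
$$
H^2(G,\C)\to H^2(N,\C)\to\bigoplus_iH^2(E_i,\C)
$$
is injective.

Lemma~\ref{factor} now shows that $G$ has no virtual surface factor, and hence neither has~$N$. By Proposition~\ref{special} or~\ref{lattice}(i), every $E_i$ is small. That is, $\pi_1(E_i)\to N$ factors through the trivial group or through~$\Z$. Both have vanishing~$H^2$, so the second arrow above is zero. Thus $b_2(G)=0$.
\end{proof}

Recall that a \emph{fake projective plane} is a smooth projective surface, other than~$\PP^2$, with the Betti numbers of~$\PP^2$. These surfaces are quotients of the ball, and their fundamental groups fall into fifty isomorphism classes \cite{PY,CS}.

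\begin{thm}\label{main2}
Let\/ $\Gamma\subset\mathrm{PU}(n,1)$, $n\ge2$, be a torsion-free cocompact lattice, and let $M$ be the corresponding ball quotient.

\textup{(i)} If\/ $\Gamma$ is the link group of a singularity satisfying \cond, then $h^{1,0}(M)=h^{2,0}(M)=0$.

\textup{(ii)} For $n=2$, each of the conditions \textup{(ii), (iii), (iv)} of Theorem~\textup{\ref{main}} holds for\/ $\Gamma$ if and only if $M$ is a fake projective plane.
\end{thm}

\begin{proof}
(i) Apply Lemmas~\ref{meridian} and~\ref{hodge} with $N=G=\Gamma$. We find that $\pi_1(E)=\Gamma$ and $b_1(M)=0$. For $u\colon E\to M$ inducing the identity of~$\Gamma$, we also find that
$$
u^*\colon H^2(M,\C)\to\bigoplus_iH^2(E_i,\C)
$$
is injective, and that its image consists of classes of type $(1,1)$. By Lemma~\ref{factor}, $\Gamma$ has no virtual surface factor.

Let $\sigma\in H^{2,0}(M)$. If $E_i$ is small, then $u^*\sigma$ vanishes on~$E_i$. If $E_i$ is large, then by~\ref{lattice}(ii) the restriction of $u^*\sigma$ to $E_i$ has type $(2,0)$ or $(0,2)$. As it also has type $(1,1)$, it vanishes too. Hence $\sigma=0$.

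(ii) If $\Gamma$ is the link group of a singularity satisfying \cond, then $\chi(\sO_M)=1$ by~(i). Noether's formula and the equality $c_1^2=3c_2$ give $c_2=3$. So $b_2(M)=1$, and $M$ is a fake projective plane.

The converse is a standard cone construction. Let $M$ be a fake projective plane. On $V:=M\times\PP^1$ take the ample line bundle $L:=\omega_M^{\otimes2}\boxtimes\sO(1)$, and set
$$
X:=\operatorname{Spec}\bigoplus_{k\ge0}H^0(V,L^{\otimes k}).
$$
This is a normal fourfold, smooth away from its vertex, and resolved by the total space of~$L^{-1}$. The K\"unneth formula, Kodaira vanishing and $h^{1,0}(M)=h^{2,0}(M)=0$ give $H^j(V,L^{\otimes k})=0$ for $j>0$ and $k\ge0$. So $X$ is rational. Its link is a circle bundle over~$V$ which has degree~$\pm1$ on the lines $\{x\}\times\PP^1$. The circle is thus null-homotopic in the link, and the link group is $\pi_1(V)=\Gamma$.
\end{proof}

\section{Applications.}

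In this section we make Theorem~\ref{main} explicit for small cancellation groups, and draw a consequence for deformations. We end with an example which is not hyperbolic.

\begin{cor}\label{cancel}
Let $G=\langle x_1,\dots,x_m\mid R_1,\dots,R_k\rangle$ be a $C'(1/6)$ presentation. Assume that no $R_i$ is a proper power, or is conjugate to $R_j^{\pm1}$ with $j\ne i$. Then $G$ is the link group of a rational singularity if and only if $k=m$ and the matrix of exponent sums is nonsingular.
\end{cor}

\begin{proof}
The group $G$ is torsion-free and hyperbolic, and its presentation complex is aspherical \cite{LS,Gr}. It is cubulated by \cite{Wi}. If $\rho$ is the rank of the matrix of exponent sums, then $b_1(G)=m-\rho$ and $b_2(G)=k-\rho$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{sind}\label{example}
For an explicit case, take two generators $a,b$ and the three relators
$$
R_j:=\prod_{i=1}^{100}a\,b^{100j+i}\qquad(j=1,2,3).
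$$
The exponents of $b$ are all distinct, so a piece contains at most one letter~$a^{\pm1}$. Its length is therefore at most $801$, while each relator has length at least $15150$. The exponent sums $(100,\,10000j+5050)$ form a matrix of rank~$2$. So this group is $\Q$-perfect, but is not the link group of any singularity satisfying~\cond.
\end{sind}

\begin{sind}\label{random}
Fix $m\ge2$ and $k\ge1$, and choose $k$ cyclically reduced words of length~$\ell$ independently and uniformly. With probability tending to~$1$ as $\ell\to\infty$, the hypotheses of~\ref{cancel} hold \cite{Ol}. The vectors of exponent sums, divided by~$\sqrt\ell$, converge in law to independent nondegenerate Gaussian vectors \cite{Ri}. So the matrix has rank $\min(k,m)$ with probability tending to~$1$. Thus \emph{the random group is $\Q$-perfect when $k\ge m$, but is the link group of a rational singularity only when $k=m$.}

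In Gromov's density model, at densities $0<d<1/6$, the group is again torsion-free, hyperbolic and cubulated with probability tending to~$1$, and the presentation is aspherical \cite{Ol,OW}. There are more relators than generators, so $b_2>0$, and the group is not the link group of a rational singularity.
\end{sind}

\begin{cor}\label{smooth}
Let $G$ be as in Theorem~\textup{\ref{main}}, with $b_1(G)=0$ and $b_2(G)>0$. There exist three-dimensional Cohen--Macaulay singularities with link group~$G$, and none of them is smoothable.
\end{cor}

\begin{proof}
Existence is \cite[Thm.\,48]{K1}. The total space of a one-parameter smoothing would be a four-dimensional isolated Cohen--Macaulay singularity. By the local Lefschetz theorem \cite[Part~II, \S\S1.2--1.3]{GM} it would have the same link group~$G$. This contradicts Theorem~\ref{main}.
\end{proof}

Lemma~\ref{hodge} also excludes some groups directly.

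\begin{prop}
The $\Q$-perfect group $G=\Z^3\rtimes\{\pm1\}$, in which $-1$ acts by inversion, is not the link group of a singularity satisfying \cond.
\end{prop}

\begin{proof}
Suppose it is, and apply Lemma~\ref{hodge} with $N=\Z^3$ and $H=\{\pm1\}$. By Lemma~\ref{meridian} every homomorphism $N\to\Z$ kills the meridians, so $\pi_1(E)=\Z^3$. Hence the cup product $\bigwedge^2H^1(E,\C)\to H^2(E,\C)$ is injective. Its image is $H$-invariant pointwise, since $H$ acts on $H^1(E,\C)$ by $\pm1$.

The cup product is a morphism of mixed Hodge structures, and $\Gr_F^0$ is exact. So $\bigwedge^2H^1(E,\sO_E)$ embeds in $H^2(E,\sO_E)^H=0$. On the other hand, the three-dimensional space $H^1(E,\C)$ has only the types $(0,0)$, $(0,1)$ and $(1,0)$, the last two with equal multiplicity. Thus $\dim H^1(E,\sO_E)\ge2$, a contradiction.
\end{proof}

\end{document}
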